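\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbf R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[The multiplier problem for hyperbolic systems]
{A short solution of the variational multiplier problem for hyperbolic systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Biesecker's solution to the variational multiplier problem for systems $u_{xy}=f(x,y,u,u_x,u_y)$. The multipliers are characterized by linear algebraic and differential conditions, and the number of independent multipliers equals the nullity of an explicit matrix wherever that matrix has constant rank. Both facts are obtained from the two Laplace factorizations of the linearized system. Integration by parts gives the conditions, and the commutator of the factors shows that they are integrable. The variational bicomplex and its cohomology are not needed.
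\end{abstract}
\maketitle

\section{Introduction}

This paper concerns systems of $m$ equations
\begin{equation}\label{sys}
F:=u_{xy}-f(x,y,u,u_x,u_y)=0,\qquad u=(u^1,\dots,u^m),
\end{equation}
with $f$ smooth. The \emph{variational multiplier problem} asks for the $m\times m$ matrices $M(x,y,u,u_x,u_y)$ such that
\begin{equation}\label{mult}
E(L)=MF
\end{equation}
for some first-order Lagrangian $L$, where $E$ is the Euler--Lagrange operator. We call every such $M$ a \emph{multiplier}, so that the multipliers form a vector space. The system is \emph{variational} if it has a nonsingular multiplier.

For ordinary differential equations, Douglas \cite{Douglas} treated pairs of second-order equations, Anderson and Thompson \cite{AT} related multipliers to cohomology in the variational bicomplex, and Fels \cite{Fels} solved the scalar fourth-order case. For partial differential equations, Anderson and Duchamp \cite{AD} treated scalar quasilinear equations of second order, and Henneaux \cite{Henneaux} studied systems arising in field theory. Startsev \cite{St06} gave a necessary and sufficient condition for a system \eqref{sys} to be variational.

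Biesecker \cite[Propositions 2.1, 2.2 and Theorem 2.4]{B} expressed the conditions on $M$ through three invariants $H$, $K$, $S$ of \eqref{sys}, and showed that the multipliers are counted by the nullity of a matrix $\Phi$ formed from these invariants and their derivatives. His proof is the only one known to us. It identifies Lagrangians with closed forms of type $(1,2)$ on the infinitely prolonged equation. It then uses vertical exactness, a vanishing theorem of Vinogradov for horizontal cohomology, and an auxiliary $3$-form to translate closedness into conditions on $M$. The count rests on a constrained Frobenius theorem and on a formula for the integrability conditions, whose computation is omitted there.

We prove the same result using integration by parts and linear ordinary differential equations. The linearization of \eqref{sys} factors as $XY-H=YX-K$ on the equation, with $X$ and $Y$ of first order. The conditions on $M$ say that, with respect to the bilinear form $M$, the operators $X$ and $Y$ are skew-adjoint and $H$ is adjoint to $K$. It follows that $[X,Y]=H-K$ is skew-adjoint, and this is all the integrability that is required. No component of a curvature tensor has to be computed.

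The tools are known. We use the self-adjointness criterion of Helmholtz and Volterra \cite[Theorem 5.92]{Olver}, and include its short proof. For the matrix form of Laplace's factorization see \cite{ZS}. Matrices intertwining the linearization of \eqref{sys} with its adjoint are used by Startsev \cite{St17}. We have not compared Section~5 with the full text of \cite{St06}, and claim no priority for the idea of that section. For chiral systems, the relation of $H$ to curvature appears in \cite[Example 3.4]{B} and \cite{DL}. Differentiating constraints until they close is classical \cite{Eisenhart}, and its formulation by flat subbundles is that of Atkins \cite{Atkins}. These general methods place the curvature among the constraints, so they do not by themselves show that $H$, $K$ and $S$ suffice.

In Section~2 we state two propositions and prove the main theorem. Section~3 has two examples concerning its hypotheses. Section~4 contains the self-adjointness criterion, and Section~5 proves the propositions. The appendix bounds the number of differentiations needed to form $\Phi$.

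\section{Main Results}

The problem is local, so we take $f$ to be defined on an open box, that is, a product of open intervals. We write $z=(x,y,u)$, $p=u_x$, $q=u_y$, and let $Z\subset\R^{m+2}$ be the box over which $z$ ranges. Repeated indices are summed. The total derivatives $D_x$, $D_y$ are taken along arbitrary functions $u(x,y)$, which need not solve \eqref{sys}. A function of $(z,p,q)$ is \emph{bi-affine} if it is affine in $p$ and in $q$ separately. Such a function is a polynomial in $(p,q)$, and we regard it as defined for all $p,q\in\R^m$.

\begin{prop}\label{normal}
If \eqref{mult} holds, then $M$ is symmetric and depends only on $z$, and both $L$ and $Mf$ are bi-affine. Moreover, $M$ determines $L$ up to a total divergence.
\end{prop}

Thus \eqref{sys} can be variational only if $f$ is bi-affine. As in \cite{B}, we may therefore assume that
\begin{equation}\label{nf}
F=u_{xy}+C(p,q)+Ap+Bq+G,
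\end{equation}
where $C(p,q)^\alpha=C^\alpha_{\beta\gamma}p^\beta q^\gamma$ and $A,B,C,G$ depend on $z$. The linearization of $F$ is
\[
\ell=D_xD_y+aD_x+bD_y+c,
\]
with $a=C(\cdot,q)+A$, $b=C(p,\cdot)+B$ and $c=-\partial f/\partial u$. Setting $X=D_x+b$ and $Y=D_y+a$, we have
\begin{equation}\label{factor}
\begin{gathered}
\ell=XY-\widetilde H=YX-\widetilde K,\\
\widetilde H=(D_xa)+ba-c,\qquad \widetilde K=(D_yb)+ab-c.
\end{gathered}
\end{equation}
Second derivatives of $u$ enter $\widetilde H$ and $\widetilde K$ only through the terms $C(\cdot,u_{xy})$ and $C(u_{xy},\cdot)$, respectively. Replacing $u_{xy}$ by $f$ gives the \emph{Laplace invariants} $H$ and $K$. They are polynomial in $(p,q)$, and
\begin{equation}\label{HK}
\widetilde H=H+C(\cdot,F),\qquad \widetilde K=K+C(F,\cdot).
\end{equation}
With $e_1,\dots,e_m$ the standard basis of $\R^m$, define the matrices $S_\gamma$ and the matrix-valued $1$-form $\Omega$ on $Z$ by
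\[
S_\gamma=C(\cdot,e_\gamma)-C(e_\gamma,\cdot),\qquad
\Omega=\Omega_i\,dz^i=B\,dx+A\,dy+C(\cdot,e_\gamma)\,du^\gamma.
\]
For a square matrix $T$ and a symmetric matrix $M$, put
\[
\rho(T)M=T^\top M+MT,\qquad \nabla M=dM-\rho(\Omega)M.
\]
The graph of a function $u(x,y)$ has tangent vectors $\xi=(1,0,p)$ and $\eta=(0,1,q)$. Since $\Omega(\xi)=b+p^\gamma S_\gamma$ and $\Omega(\eta)=a$, the connection $\nabla$ is given along the graph by
\begin{equation}\label{graph}
\nabla_\xi=D_x-\rho(b)-p^\gamma\rho(S_\gamma),\qquad
\nabla_\eta=D_y-\rho(a).
\end{equation}

\begin{prop}\label{conditions}
A symmetric matrix $M(z)$ is a multiplier for \eqref{nf} if and only if
\begin{subequations}\label{cond}
\begin{gather}
MH=K^\top M,\qquad \rho(S_\gamma)M=0\quad(1\le\gamma\le m),\label{alg}\\
\nabla M=0.\label{diff}
\end{gather}
\end{subequations}
\end{prop}

These are the conditions of \cite[Proposition 2.2]{B} in matrix notation. We next form the matrices $\Phi_j$ of that paper. Let $N=m(m+1)/2$, and regard a \emph{row} as a linear form on the $N$-dimensional space of symmetric matrices, depending smoothly on $z$. Collecting the coefficients of the monomials in $(p,q)$ turns \eqref{alg} into a finite system $\Phi_0(z)M=0$. The derivatives of a row $\varphi$ are $\delta_i\varphi=\partial_i\varphi+\varphi\circ\rho(\Omega_i)$, where $\partial_i=\partial/\partial z^i$. They satisfy
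\begin{equation}\label{leibniz}
\partial_i(\varphi M)=(\delta_i\varphi)M+\varphi\,\nabla_iM.
\end{equation}
Let $\Phi_{j+1}$ consist of the rows $\varphi$ of $\Phi_j$ together with all the $\delta_i\varphi$, and set $\Phi=\Phi_N$. This matrix has $N$ columns and is built from $H$, $K$, $S$ and their covariant derivatives.

\begin{theorem}[Biesecker]\label{main}
Suppose that $\Phi$ has constant rank $r$ on an open set $V\subset Z$. Let $z_0\in V$, and let $W\subset V$ be any open box containing $z_0$. Then $M\mapsto M(z_0)$ is an isomorphism from the space of solutions of \eqref{cond} on $W$ onto $\ker\Phi(z_0)$. Hence these solutions, which are the multipliers on $W$, form a real vector space of dimension $m(m+1)/2-r$. The system is variational near $z_0$ if and only if $\ker\Phi(z_0)$ contains a nonsingular matrix.
\end{theorem}

\begin{proof}
The spaces $\ker\Phi(z)$ form a smooth vector bundle $\cN$ of rank $N-r$ over $V$. By \eqref{leibniz}, a solution of \eqref{cond} is annihilated by every $\Phi_j$. Conversely, every section of $\cN$ satisfies \eqref{alg}. So the solutions are exactly the sections of $\cN$ with $\nabla M=0$. We show that $\nabla$ restricts to a flat connection on $\cN$.

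Since $r\le N$, we have $\rank\Phi_r\le r$ on $V$. Lemma~\ref{wronski} gives $\rank\Phi_{N+1}=r$, so $\ker\Phi_{N+1}=\cN$. For a section $M$ of $\cN$ and a row $\varphi$ of $\Phi$, equation \eqref{leibniz} now reads $\varphi\,\nabla_iM=0$. Thus $\nabla$ preserves $\cN$.

Let $R$ be its curvature on $\cN$. Given $z\in V$ and $p,q\in\R^m$, choose a quadratic polynomial $u(x,y)$ whose graph passes through $z$, with $u_x=p$, $u_y=q$ and $F=0$ at that point. The operators $\rho(S_\gamma)$ vanish on $\cN$, so they drop out of \eqref{graph} when applied to a section $M$ or to $\nabla_\eta M$. Using $[\rho(b),\rho(a)]=\rho(ab-ba)$, we obtain along the graph
\[
R(\xi,\eta)M=[D_x-\rho(b),\,D_y-\rho(a)]M=\rho(\widetilde K-\widetilde H)M.
\]
By \eqref{HK} and \eqref{alg}, the value of this expression at $z$ is
\[
\rho(K-H)M=(K^\top M-MH)+(K^\top M-MH)^\top=0.
\]
The bivectors $(1,0,p)\wedge(0,1,q)$ span $\Lambda^2\R^{m+2}$, as one sees by expanding in $p$ and $q$. Hence $R=0$.

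It remains to recall why a flat connection over $W$ has exactly one parallel section with a given value at $z_0$. The only candidate $M$ is obtained by parallel transport along the segments issuing from $z_0$. Transport is a linear ordinary differential equation, so $M$ is defined and smooth on $W$. For $e\in\R^{m+2}$, pull $M$ back by $(t,s)\mapsto z_0+t(z+se-z_0)$. Flatness gives $\nabla_t\nabla_sM=\nabla_s\nabla_tM=0$. Since $\nabla_sM$ vanishes at $t=0$, it vanishes at $t=1$, and so $\nabla_eM(z)=0$.

This proves the isomorphism. The statements about multipliers follow from Propositions \ref{normal} and \ref{conditions}.
\end{proof}

\begin{remark}\label{stop}
The choice $\Phi=\Phi_N$ was used only to ensure that one more differentiation does not raise the rank. The theorem therefore holds for any $\Phi=\Phi_k$ such that $\rank\Phi_k=\rank\Phi_{k+1}=r$ on $V$. By Lemma~\ref{wronski}, it is enough that $\rank\Phi_k=r$ on $V$ and $k\ge r$.
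\end{remark}

\section{Examples}

In both examples $m=2$, the dependent variables are called $u$ and $v$, and $f$ contains no derivatives. Then $\Omega=0$, $S_\gamma=0$, and $H=K$ is the Jacobian matrix of $f$. Rows act on $(M_{11},M_{12},M_{22})$.

\begin{exam}
For the system
\[
u_{xy}=v,\qquad v_{xy}=x^nu,
\]
condition \eqref{alg} is $M_{11}=x^nM_{22}$, and \eqref{diff} says that $M$ is constant. There are two independent multipliers if $n=0$ and one if $n\ge1$. The cases $n=0,1$ are Examples 3.1 and 3.2 of \cite{B}.

Now let $n\ge4$. At $x=0$ the rank of $\Phi_j$ is $1$ for $j<n$ and $2$ for $j\ge n$. The nullity of $\Phi=\Phi_3$ there is $2$, so the constant rank hypothesis cannot be dropped. The example also shows that the ranks at a single point need not stabilize within $N$ steps, contrary to an assertion in the proof of \cite[Theorem 2.4]{B}. Lemma~\ref{wronski}, which concerns open sets, replaces that assertion.
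\end{exam}

\begin{exam}
For the system
\[
u_{xy}=v,\qquad v_{xy}=xv-x^2u,
\]
condition \eqref{alg} is given by the row $(1,x,x^2)$. The matrices $\Phi_0,\Phi_1,\Phi_2$ have constant ranks $1,2,3$, so the only multiplier is $M=0$. Thus the inequality $k\ge r$ in Remark~\ref{stop} cannot in general be weakened to $k\ge r-1$.
\end{exam}

\section{The Self-Adjointness Criterion}

After a translation in $u$, we may assume that $Z$ is preserved by $u\mapsto tu$ for $0\le t\le1$. Square brackets denote evaluation on a function $u(x,y)$ whose graph lies in $Z$. The linearization of an $\R^m$-valued expression $\Delta$ at $u$ is the operator $\Delta'_uv=\frac{d}{ds}\Delta[u+sv]\big|_{s=0}$. It is \emph{self-adjoint} if it equals its formal adjoint, that is, if
\begin{equation}\label{sa}
\iint w\cdot\Delta'_uv\,dx\,dy=\iint v\cdot\Delta'_uw\,dx\,dy
\end{equation}
for all compactly supported $v$ and $w$. By locality, \eqref{sa} then holds as soon as one of $v,w$ has compact support. Integrals of Lagrangians below are taken over a compact neighborhood of the supports of the variations.

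\begin{lemma}[Helmholtz, Volterra]\label{helm}
Let $\Delta=M(z)u_{xy}+g(z,p,q)$, with $M$ smooth on $Z$ and $g$ smooth on $Z\times\R^{2m}$. Then $\Delta=E(L)$ for a first-order Lagrangian $L$ on $Z\times\R^{2m}$ if and only if $\Delta'_u$ is self-adjoint for every $u$.
\end{lemma}

\begin{proof}
If $\Delta=E(L)$, both sides of \eqref{sa} equal $\partial_s\partial_t\iint L[u+sv+tw]$ at $s=t=0$.

Conversely, put $L_0=\int_0^1u\cdot\Delta[tu]\,dt$. By self-adjointness, the first variation of $\iint L_0$ in a compactly supported direction $v$ is
\begin{align*}
\int_0^1\!\!\iint\bigl(v\cdot\Delta[tu]+t\,u\cdot\Delta'_{tu}v\bigr)\,dx\,dy\,dt
&=\iint v\cdot\int_0^1\frac{d}{dt}\bigl(t\Delta[tu]\bigr)\,dt\,dx\,dy\\
&=\iint v\cdot\Delta[u]\,dx\,dy.
\end{align*}
Hence $E(L_0)=\Delta$. The only second-order term of $L_0$ has the form $h(z)\cdot u_{xy}$, so $L=L_0-D_x(h\cdot u_y)$ is of first order and $E(L)=\Delta$.
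\end{proof}

\section{Derivation of the Conditions on a Variational Multiplier}

\begin{proof}[Proof of Proposition \ref{normal}]
In $E(L)=L_u-D_xL_p-D_yL_q$, the coefficients of $u_{xx}$ and $u_{yy}$ are $-L_{pp}$ and $-L_{qq}$. They vanish by \eqref{mult}, so $L$ is bi-affine. The matrix $J_{\alpha\beta}=\partial^2L/\partial p^\alpha\partial q^\beta$ then depends only on $z$, and each of
\[
L_u,\qquad D_xL_p-Ju_{xy},\qquad D_yL_q-J^\top u_{xy}
\]
is bi-affine. Comparison with \eqref{mult} shows that $M=-J-J^\top$ and that $Mf$ is bi-affine.

If $\Lambda$ is the difference of two Lagrangians for $M$, then $E(\Lambda)=0$, whence
\[
\frac{d}{dt}\Lambda[tu]=D_x\bigl(u\cdot\Lambda_p[tu]\bigr)+D_y\bigl(u\cdot\Lambda_q[tu]\bigr).
\]
Integration over $0\le t\le1$ shows that $\Lambda-\Lambda[0]$ is a total divergence. So is $\Lambda[0]$, which is a function of $x$ and $y$.
\end{proof}

\begin{remark}
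The components of this divergence may involve first derivatives. They cannot always be taken to depend on $z$ alone, as stated in \cite[Proposition 2.1]{B}: the null Lagrangian $u^1_xu^2_y-u^1_yu^2_x$ is a counterexample. This has no effect on the count of multipliers.
\end{remark}

\begin{proof}[Proof of Proposition \ref{conditions}]
A Lagrangian for $M$ is bi-affine, so \eqref{mult} extends to all $p,q$. By Lemma~\ref{helm}, we must therefore determine when $\Delta=MF$ has a self-adjoint linearization. We have
\[
\Delta'v=M\ell v+(\partial_vM)F,\qquad \partial_vM=v^\gamma\,\partial M/\partial u^\gamma.
\]
Write $M(v,w)=v^\top Mw$, and likewise for the symmetric matrices
\[
P=D_xM-\rho(b)M,\qquad Q=D_yM-\rho(a)M.
\]
The product rule gives
\[
D_x\bigl(M(v,w)\bigr)=P(v,w)+M(Xv,w)+M(v,Xw),
\]
and the same identity holds with $D_y,Q,Y$ in place of $D_x,P,X$. With $\equiv$ denoting equality of integrals for compactly supported $v,w$, it follows that
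\begin{align*}
M(w,XYv)&\equiv-M(Xw,Yv)-P(w,Yv),\\
M(v,YXw)&\equiv-M(Yv,Xw)-Q(v,Xw).
\end{align*}
Use the first factorization in \eqref{factor} for $\ell v$ and the second for $\ell w$. The terms $M(Xw,Yv)$ cancel on subtraction, leaving
\[
w\cdot\Delta'v-v\cdot\Delta'w\equiv Q(v,Xw)-P(w,Yv)+w\cdot\Theta v,
\]
where the matrix $\Theta$ is defined by
\begin{equation}\label{theta}
w\cdot\Theta v=M(v,\widetilde Kw)-M(w,\widetilde Hv)+(\partial_vM)(w,F)-(\partial_wM)(v,F).
\end{equation}
Thus $\Delta'$ minus its formal adjoint is $(-D_x+b^\top)\circ Q-PY+\Theta$. The coefficients of $D_x$ and $D_y$ in this operator are $-Q$ and $-P$. Hence $M$ is a multiplier if and only if $P$, $Q$ and $\Theta$ vanish identically.

By \eqref{graph}, $Q=\nabla_\eta M$ and $P=\nabla_\xi M+p^\gamma\rho(S_\gamma)M$. So $Q$ vanishes for all $q$ exactly when the $dy$ and $du^\gamma$ components of $\nabla M$ vanish. Given this, $P$ vanishes for all $p$ exactly when the $dx$ component vanishes and $\rho(S_\gamma)M=0$ for every $\gamma$.

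Finally, suppose that $P=Q=0$. The parts of these equations that are linear in $p$ and $q$ say that $\partial_vM=\rho(C(v,\cdot))M$ and $\partial_wM=\rho(C(\cdot,w))M$. In particular,
\begin{align*}
(\partial_vM)(w,F)&=M(C(v,w),F)+M(w,C(v,F)),\\
(\partial_wM)(v,F)&=M(C(v,w),F)+M(v,C(F,w)).
\end{align*}
When these identities and \eqref{HK} are substituted in \eqref{theta}, all terms containing $F$ cancel, and $\Theta=K^\top M-MH$. Therefore $P=Q=\Theta=0$ is equivalent to \eqref{cond}.
\end{proof}

\section{Concluding Remarks}

The rank of $\Phi$ is locally constant on a dense open subset of $Z$, and Theorem~\ref{main} applies near every point of that set. There the proof also constructs the Lagrangians: transport an element of $\ker\Phi(z_0)$ along segments to obtain $M$, and insert $\Delta=MF$ in the integral of Lemma~\ref{helm}. The classification of two-component systems with several Lagrangians \cite[Theorem 4.1]{B} is a separate application of \eqref{cond}, which we have not reconsidered.

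\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following version of the classical Wronskian argument was used in the proof of Theorem~\ref{main}. It does not assume that any of the ranks is constant.

\begin{lemma}\label{wronski}
If $\rank\Phi_r\le r$ on an open set $V$, then $\rank\Phi_j\le r$ on $V$ for every $j$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $\Phi_0$ vanishes on $V$, and so does every $\Phi_j$.

Let $r>0$, and suppose that for some $j$ the open set $V'\subset V$ where $\rank\Phi_j>r$ is nonempty. By the induction hypothesis applied to $V'$, the matrix $\Phi_{r-1}$ has $r$ independent rows $\varphi_1,\dots,\varphi_r$ at some point of $V'$, and hence near that point. Since $\rank\Phi_r\le r$, every row of $\Phi_r$ is there a linear combination of $\varphi_1,\dots,\varphi_r$, with coefficients that are smooth by Cramer's rule. This applies to the rows of $\Phi_0$ and to each $\delta_i\varphi_k$. As $\delta_i(g\varphi)=(\partial_ig)\varphi+g\,\delta_i\varphi$ for any function $g$, the set of such combinations is closed under every $\delta_i$. It therefore contains all rows of $\Phi_j$, which contradicts $\rank\Phi_j>r$.
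\end{proof}

\end{document}
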